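\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\large\bf Fixed-Order Spectral Clustering:\\ Optimality without a Spectral Gap or Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard spectral clustering algorithm projects the data on $k$ principal components and runs $k$-means. L\"offler, Zhang and Zhou proved that it attains the minimax error $\exp\{-(1+o(1))\Delta^2/(8\sigma^2)\}$ with no spectral gap condition, where $\Delta$ is the distance between the closest centers. Their proof needs spherical Gaussian noise, and they left open general covariance matrices and sub-Gaussian noise. We settle both cases. The bound holds for arbitrary cluster-specific covariance matrices whenever the standardized noise satisfies the Hanson--Wright inequality. Our separation condition is weaker than the known ones even for spherical Gaussian noise, and its dependence on the dimension cannot be improved. For general sub-Gaussian noise the bound is false, and the worst-case error is of exact order $(\sigma/\Delta)^4$. The main tool is an exponential tail bound for the scores of principal components that are not separated from the noise spectrum.
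\end{abstract}

\section{Introduction}\label{sec:intro}

A mixture model with $k$ clusters describes observations $X_1,\dots,X_n\in\R^p$ by
\begin{equation}\label{eq:model}
X_i=\theta_{g_i}+\eps_i ,
\end{equation}
where $g_i\in\{1,\dots,k\}$ is an unknown label, $\theta_1,\dots,\theta_k$ are unknown centers, and $\eps_i$ is noise of scale $\sigma$. A common way to estimate the labels is to project the data on their $k$ leading principal components and apply $k$-means. The number of components is fixed in advance. The matrix of centers, however, may have rank below $k$, or singular values as small as those of the noise, even when the centers are far apart. The algorithm then retains components that are driven partly or wholly by noise, and eigenvector perturbation theory does not describe them.

\citet{LZZ} proved that these components do no harm when $\eps_i\sim\mathcal N(0,\sigma^2I_p)$. With no condition on the singular values, the proportion of misclustered points is at most $\exp\{-(1-o(1))\Delta^2/(8\sigma^2)\}$, where $\Delta$ is the smallest distance between two centers. This matches the minimax lower bound of \citet{LuZhou}. The proof controls the extra components by rotation invariance, and the authors point out that it extends neither to a general covariance matrix nor to sub-Gaussian noise. \citet{ZZ} later treated sub-Gaussian noise, but they had to assume a spectral gap or else modify the algorithm so that it selects one. To our knowledge, the question for the original algorithm has remained open. This paper answers it.

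Our starting point is an idea of \citet{LTWX}. In a factor model with an overestimated number of factors, they use a local law from random matrix theory to show that the extra principal components are spread over all observations, and hence are harmless for regression. We use a local law for the same purpose, as a substitute for rotation invariance.

\subsection*{Contributions}

\emph{(1) Extra components without a gap.} We bound the projection of a single noise vector on the leading $R$ empirical principal components, for any $R$ at least as large as the rank of the signal. The bound has an exponential tail and no logarithmic factor. It imposes nothing on the singular values of the signal or on the shape of the noise spectrum.

\emph{(2) Optimality of spectral clustering.} Suppose the standardized noise satisfies the Hanson--Wright inequality. This covers Gaussian noise with any covariance, and linear transformations of independent sub-Gaussian coordinates. We show that spectral clustering then has the same error exponent as the rule that assigns each point to the nearest \emph{true} center. For a common covariance matrix and clusters of size at least $\beta n/k$, we need only
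\begin{equation}\label{eq:cond}
\Delta/\sigma\;\gg\;k\,\beta^{-1/2}(1+p/n).
\end{equation}
For spherical Gaussian noise, the corresponding conditions of \citet{LZZ} and \citet{ZZ} have $k^{10.5}$ and $k^{3.5}$ in place of $k$.

\emph{(3) Limits of optimality.} Sub-Gaussian tails alone are not enough. For fixed $k$ and $\beta$ and $p\asymp n$, we prove that the error is $O(\sigma^4/\Delta^4)$ under any sub-Gaussian noise, and we construct i.i.d.\ noise for which this order is attained. We also show that the factor $1+p/n$ in \eqref{eq:cond} is necessary, already for Gaussian noise.

\subsection*{Related Literature}

\emph{Clustering in mixture models.} Without a gap, the previous bound for the standard algorithm under general sub-Gaussian noise was of order $\sigma^2/\Delta^2$ \citep{LZZ,ZZ}. Exponential rates are known for modified procedures. These include Lloyd iterations after a spectral start \citep{LuZhou}, hollowed PCA under an eigengap \citep{AFW}, and adaptive choice of the dimension \citep{ZZ}. \citet{HuangGu} study a procedure that also adapts to anisotropic covariances. Our results concern the unmodified algorithm.

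\emph{Eigenvectors beyond the signal rank.} \citet{LTWX} build on the anisotropic local law of \citet{KY}. They assume independent standardized entries, a regular noise spectrum, and signal singular values that exceed the noise by a power of the sample size. \citet{TL} prove delocalization of the non-signal eigenvectors in a network model with strong signal and homoskedastic noise. These results exclude a signal singular value at the noise level. They also lose factors that grow with $n$, which we cannot afford when $\Delta/\sigma$ diverges slowly. We therefore prove a weak local law directly.

\emph{Techniques.} Comparison with the sample that omits one observation is the approach of \citet{ZZ}. Bounding eigenvector entries by the resolvent is standard in random matrix theory; see \citet{ESY}. Lemma~\ref{lem:margin} is modelled on the a priori $L^2$ bound for the quadratic vector equation \citep{AEK}. The averaging device in \eqref{eq:center} appears in \citet{McSherry} and \citet{Vu}.

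\subsection*{Organization and Notation}

Section~\ref{sec:theory} gives the model and the spectral results. Section~\ref{sec:app} applies them to clustering, and Section~\ref{sec:concl} concludes. The proofs are in the appendices.

We write $A'$ for the transpose, and $\|A\|$ and $\|A\|_{\mathrm F}$ for the spectral and Frobenius norms. For symmetric $A$, $1_I(A)$ is the spectral projection on the eigenvalues in $I$. The positive constants $c,C$ may change from line to line. They depend only on $\kappa$ in Assumption~\ref{as:hw}, and are absolute where that assumption is not used. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

\section{Fixed-Order PCA in Mixtures: Model and Theory}\label{sec:theory}

\subsection{Mixture Model Setup}

The labels and centers in \eqref{eq:model} are deterministic, $k\ge2$, and every cluster has at least $m\ge2$ members. In terms of $p\times n$ matrices,
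\[
X=P+E,\qquad P=(\theta_{g_1},\dots,\theta_{g_n}),\qquad E=(\eps_1,\dots,\eps_n).
\]

\begin{assumption}\label{as:sg}
The $\eps_i$ are independent, and $\E\exp\ip{v}{\eps_i}\le\exp(\sigma^2\|v\|^2/2)$ for all $v\in\R^p$.
\end{assumption}

\begin{assumption}\label{as:hw}
We have $\eps_i=\Sigma_i^{1/2}\xi_i$, where the $\xi_i\in\R^p$ are independent with mean zero and identity covariance. In addition:
\begin{enumerate}
\item[(i)] For every symmetric matrix $W$ and every $t>0$,
\[
\Pr\bigl\{|\xi_i'W\xi_i-\tr W|>\kappa(\|W\|_{\mathrm F}\sqrt t+\|W\|t)\bigr\}\le2e^{-t}.
\]
\item[(ii)] Each of the matrices $\Sigma_i$ is shared by at least $m_*$ observations.
\end{enumerate}
\end{assumption}

Part (i) is the Hanson--Wright inequality. It holds when $\xi_i$ has independent sub-Gaussian coordinates \citep{RV}. It also holds when $\xi_i$ has the convex concentration property \citep{Adamczak}, which includes strongly log-concave laws. Part (ii) holds with $m_*=m$ if the covariance depends only on the cluster, and with $m_*=n$ if it is common. The $\Sigma_i$ may be singular. They are restricted only by $\|\Sigma_i\|\le\sigma^2$, which follows from Assumption~\ref{as:sg}.

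The dimensions enter our bounds through
\[
N=n+p,\qquad \delta=\sqrt{N/m},\qquad \delta_*=\sqrt{N/m_*}.
\]
Note that $\delta_*\ge1$ and $\delta^2\ge k$.

\subsection{Behavior of the Spiked and Extra Eigencomponents}

Fix a working dimension $R$ with $\rank(P)\le R\le p$. The usual choice $R=\min(k,p)$ is always admissible. Let $M=XX'$ have eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenvectors $u_1,u_2,\dots$, with ties broken arbitrarily. Define
\[
\Pi=\sum_{l\le R}u_lu_l',\qquad \Psi=1_{(\Lambda,\infty)}(M),\qquad \Lambda=600\,\sigma^2N .
\]
The algorithm uses $\Pi$. The projection $\Psi$ appears only in the analysis. It collects the \emph{spiked} components, which lie well above the noise. We call the remaining components of $\Pi$ \emph{extra}.

\begin{theorem}[Spiked components]\label{thm:spiked}
Let Assumption~\ref{as:sg} hold. Fix $i$ and $t\ge R+\delta^2$. With probability at least $1-C(e^{-t}+e^{-N})$,
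\[
\|\Psi\eps_i\|\le C\sigma\sqrt t,\qquad \max_{b\le k}|\ip{\eps_i}{(I-\Psi)\theta_b}|\le C\sigma^2\delta\sqrt t .
\]
\end{theorem}

Thus $\Psi$ acts on $\eps_i$ as though the two were independent, whether or not the spectrum has a gap at $\Lambda$. The next theorem includes the extra components and is the main technical result.

\begin{theorem}[Extra components]\label{thm:extra}
Let Assumptions~\ref{as:sg} and~\ref{as:hw} hold. Fix $i$ and $t\ge R+\delta^2+\delta_*^2$. With probability at least $1-C(e^{-t}+e^{-N})$,
\[
\|\Pi\eps_i\|\le C\sigma\delta_*\sqrt t .
\]
\end{theorem}

Consider $p\asymp n\asymp m\asymp m_*$ and bounded $R$. The inequality $\sum_i\|\Pi\eps_i\|^2\le R\|E\|^2$ shows that $\|\Pi\eps_i\|$ is $O(\sigma)$ on average. It does not prevent a component from concentrating on one observation, in which case $\|\Pi\eps_i\|$ can be of order $\sigma\sqrt n$. Theorem~\ref{thm:extra} upgrades the average bound to a sub-Gaussian tail for each $i$.

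The proof has a simple interpretation. The score of $X_i$ on a component with eigenvalue $\lambda$ is amplified by a factor close to $1/|H|$, where $H(z)=1+\tr\Sigma_i(M-z)^{-1}$ and $z$ is near $\lambda$. Concentration of quadratic forms makes this factor common to all observations with covariance $\Sigma_i$. A large factor would therefore amplify $m_*$ observations at once, which the norm of the noise matrix does not permit. This argument never solves a self-consistent equation, so it needs no regularity of the spectral edge.

\section{Application to Spectral Clustering}\label{sec:app}

Spectral clustering computes
\begin{equation}\label{eq:kmeans}
(\widehat g,\widehat c)\in\arg\min\ \sum_{i=1}^n\|\Pi X_i-c_{h_i}\|^2 ,
\end{equation}
where the minimum is over $h\in\{1,\dots,k\}^n$ and $c_1,\dots,c_k\in\R^p$. For $R=\min(k,p)$ this is the estimator of \citet{LZZ}. We permute the estimated labels to agree with $g$ as often as possible, and write
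\[
\ell=\frac1n\#\{i:\widehat g_i\ne g_i\},\qquad \Delta=\min_{a\ne b}\|\theta_a-\theta_b\|,\qquad \psi=\frac{\Delta}{\sigma\sqrt R\,\delta\,\delta_*}.
\]
If $R=k$, $m=\beta n/k$ and $m_*=n$, then $\psi\to\infty$ is exactly \eqref{eq:cond}.

\subsection{Optimality}

Our benchmark is the oracle that knows the centers and assigns each point to the nearest one. Put
\[
\pi_i(y)=\Pr\Bigl\{\max_{b\ne g_i}\frac{2\ip{\eps_i}{\theta_b-\theta_{g_i}}}{\|\theta_b-\theta_{g_i}\|^2}\ge y\Bigr\}.
\]
Then $\pi_i(1)$ is the probability that the oracle errs on observation $i$, with ties counted as errors.

\begin{theorem}[Comparison with the oracle]\label{thm:oracle}
Let Assumptions~\ref{as:sg} and~\ref{as:hw} hold, and let $\psi\ge C$. For every $i$ and every $x\ge1$,
\[
\pi_i(1+\rho)-r\;\le\;\Pr(\widehat g_i\ne g_i)\;\le\;\pi_i(1-\rho)+r,
\]
where $\rho=C\sqrt x/\psi$ and $r=C(e^{-x\Delta^2/\sigma^2}+e^{-N})$.
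\end{theorem}

\begin{corollary}[Optimal exponent]\label{cor:rate}
Under the assumptions of Theorem~\ref{thm:oracle},
\[
\E\,\ell\;\le\;\exp\Bigl\{-\Bigl(1-\frac C\psi\Bigr)\frac{\Delta^2}{8\sigma^2}\Bigr\}+Ce^{-N}.
\]
\end{corollary}

The constant $1/8$ cannot be improved by any estimator over this class, because the class contains spherical Gaussian noise \citep{LuZhou}. If $\psi\to\infty$ and $\Delta^2\ge(8+\epsilon)\sigma^2\log n$ for a fixed $\epsilon>0$, then $n\E\ell\to0$, so all labels are recovered with probability tending to one.

Theorem~\ref{thm:oracle} is two-sided, so it also describes the error for a given noise law. The error is governed by the one-dimensional tails of the noise along the differences of the centers. The oracle uses Euclidean distance, and we do not claim that it is the Bayes rule for every such law.

\subsection{Limits of Optimality}

The following theorem shows what happens when Assumption~\ref{as:hw} is dropped.

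\begin{theorem}[General sub-Gaussian noise]\label{thm:subg}
\leavevmode
\begin{enumerate}
\item[(i)] Under Assumption~\ref{as:sg}, if $\Delta\ge C\sigma\sqrt R\,\delta$, then
\[
\E\,\ell\le C R^2\delta^2\Bigl(1+\frac pn\Bigr)\frac{\sigma^4}{\Delta^4}+Ce^{-N}.
\]
\item[(ii)] Let $n$ be even and $C\le\Delta/\sigma\le n^{1/4}/6$. There is a mixture with separation $\Delta$, two clusters of equal size, $p\le Cn$, and i.i.d.\ noise satisfying Assumption~\ref{as:sg}, such that for $R=k=2$,
\[
\Pr\Bigl\{\ell\ge\frac{\sigma^4}{8\Delta^4}\Bigr\}\ge\frac12 .
\]
\end{enumerate}
\end{theorem}

Hence the exponential rate fails over the sub-Gaussian class, and exact recovery can fail at separation of order $\sigma n^{1/4}$. In particular, the gap condition in the sub-Gaussian theorem of \citet{ZZ} cannot simply be removed. In our example a small random fraction of the observations carries all the noise. These observations combine with a weak signal direction into one principal component, which inflates their scores.

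The last result concerns the dimension.

\begin{theorem}[Dependence on $p/n$]\label{thm:dim}
Let $n$ be even, $p\ge Cn$, and $C\le n\Delta^2/(p\sigma^2)\le c\sqrt n$. There is a mixture with separation $\Delta$, two clusters of equal size, and i.i.d.\ centered Gaussian noise with covariance of norm $\sigma^2$, such that for $R=k=2$,
\[
\E\,\ell\ge\exp\Bigl\{-C\Bigl(\frac{n\Delta}{p\sigma}\Bigr)^2\frac{\Delta^2}{\sigma^2}\Bigr\}.
\]
\end{theorem}

In this example $\psi\asymp n\Delta/(p\sigma)$. The exponent $\Delta^2/(8\sigma^2)$ is therefore attained when $\psi\to\infty$ and lost when $\psi$ is a small constant. With a spectral gap, $\Delta/\sigma\gg\sqrt{p/n}$ is enough \citep{ZZ}, so the absence of a gap has a real cost in high dimension.

\section{Conclusion}\label{sec:concl}

Spectral clustering with a fixed number of components attains the optimal exponent without a spectral gap, and this does not depend on rotation invariance. It is enough that quadratic forms of the noise concentrate and that each covariance matrix is shared by many observations. Sub-Gaussian tails alone guarantee only the rate $(\sigma/\Delta)^4$.

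Two questions remain. We have not shown that the dependence on $k$ and $\beta$ in \eqref{eq:cond} is the best possible. It would also be useful to allow dependence across observations, which our leave-one-out argument excludes.

\appendix

\section{Proofs for Section~\ref{sec:theory}}

\subsection{Preliminaries}

By scaling, we take $\sigma=1$ in both appendices.

For unit vectors $u,v$, the variable $u'Ev$ is sub-Gaussian with parameter one. The usual $1/4$-net argument \citep[Section~4.4]{Vershynin} shows that
\[
\mathcal E=\{\|E\|^2\le30N\}
\]
has probability at least $1-e^{-N}$. The same argument shows that a projection $O$ of rank at most $R$, independent of $\eps_j$, satisfies
\begin{equation}\label{eq:proj}
\Pr\{\|O\eps_j\|^2>C(R+t)\}\le e^{-t}.
\end{equation}
Under Assumption~\ref{as:hw}, the choice $W=vv'$ shows that the $\xi_j$ are sub-Gaussian. Hence $\Xi=(\xi_1,\dots,\xi_n)$ satisfies $\|\Xi\|^2\lesssim N$ with probability at least $1-e^{-N}$. In the proof of Theorem~\ref{thm:extra} we include this event in $\mathcal E$. All deterministic bounds below are on $\mathcal E$.

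Let $M_j=M-X_jX_j'$. Let $\Pi_j$ project on $R$ leading eigenvectors of $M_j$, chosen as a function of $M_j$, and put $Q_j=I-\Pi_j$. These matrices are independent of $\eps_j$. Since $\rank(P)\le R$, Weyl's inequality gives
\begin{equation}\label{eq:weyl}
\|M_jQ_j\|\le\lambda_{R+1}\le\|E\|^2\le\Lambda/20 ,
\end{equation}
with $\lambda_{p+1}=0$. In particular, the range of $\Psi$ lies in that of $\Pi$.

Let $w$ be the uniform probability vector on the members of cluster $b$ other than $j$. Then $\theta_b=Xw-Ew$, $\|w\|^2\le2/m$, and $Xw$ does not involve $X_j$. So for any matrix $A$, and for $\widetilde M=M$ or $M_j$,
\begin{equation}\label{eq:center}
\|A\theta_b\|\le\sqrt{2/m}\,\bigl(\|A\widetilde M^{1/2}\|+\|A\|\|E\|\bigr).
\end{equation}
Three special cases are
\begin{equation}\label{eq:center2}
\|Q_j\theta_b\|\le2\sqrt{2/m}\,\|E\|\lesssim\delta,\qquad \|(I-\Psi)\theta_b\|\lesssim\delta,\qquad \|M^{-1/2}\Psi\theta_b\|\lesssim m^{-1/2},
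\end{equation}
where $M^{-1/2}$ is taken on the range of $\Psi$.

Taking the inverse on the range of $Q_j$, define
\[
B_j(z)=(M_j-z)^{-1}Q_j,\qquad F_j^0(z)=1+X_j'B_j(z)X_j .
\]
Suppose $\lambda_l>\|M_jQ_j\|$. Apply $Q_j$ to $(M_j+X_jX_j')u_l=\lambda_lu_l$, and then take the inner product with $X_j$. This gives
\begin{equation}\label{eq:eigvec}
Q_ju_l=-\ip{X_j}{u_l}B_j(\lambda_l)X_j,\qquad F_j^0(\lambda_l)\ip{X_j}{u_l}=\ip{\Pi_jX_j}{u_l}.
\end{equation}
We will use it together with
\begin{equation}\label{eq:split}
\Pi_jX_j=\Pi_j\eps_j-Q_j\theta_{g_j}+\theta_{g_j}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:spiked}}

By independence, \eqref{eq:proj} and $k\le t$, the following hold with probability at least $1-Ce^{-t}$:
\[
\|\Pi_i\eps_i\|\lesssim\sqrt t,\qquad |\ip{\eps_i}{Q_i\theta_b}|\le2\sqrt t\,\|Q_i\theta_b\|\quad\text{for all }b.
\]
We have $\|Q_iX_i\|\le3\|E\|$ by \eqref{eq:center2}. For $\lambda>\Lambda$, it follows from \eqref{eq:weyl} that $F_i^0(\lambda)\ge1-9/19>1/2$ and $|\eps_i'B_i(\lambda)X_i|\lesssim N/\lambda$. The second identity in \eqref{eq:eigvec}, with \eqref{eq:split} and \eqref{eq:center2}, gives
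\[
\sum_{\lambda_l>\Lambda}\frac{\ip{X_i}{u_l}^2}{\lambda_l}\le4\|M^{-1/2}\Psi\Pi_iX_i\|^2\lesssim\frac{t+\delta^2}{N}+\frac1m\lesssim\frac tN .
\]
The first identity gives $|\ip{Q_i\eps_i}{u_l}|\lesssim(N/\lambda_l)|\ip{X_i}{u_l}|$ for these $l$. Therefore
\[
\|M^{1/2}\Psi Q_i\eps_i\|^2\lesssim Nt .
\]
Hence $\|\Psi\eps_i\|\le\|\Pi_i\eps_i\|+\|\Psi Q_i\eps_i\|\lesssim\sqrt t$. Finally,
\[
\ip{\eps_i}{(I-\Psi)\theta_b}=\ip{\Pi_i\eps_i}{(I-\Psi)\theta_b}+\ip{\eps_i}{Q_i\theta_b}-\ip{M^{1/2}\Psi Q_i\eps_i}{M^{-1/2}\Psi\theta_b}.
\]
By \eqref{eq:center2}, each of the three terms is $O(\delta\sqrt t)$. \qed

\subsection{A weak local law at the top of the spectrum}

Fix $i$. Write $\Sigma=\Sigma_i$ and $S=\{j:\Sigma_j=\Sigma\}$, so that $|S|\ge m_*$. In proving Theorem~\ref{thm:extra} we may replace $t$ by a constant multiple. Since $t\ge\delta_*^2\ge1$, we may therefore assume
\begin{equation}\label{eq:tlarge}
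e^{-t/2}\le c_0/\delta_*,
\end{equation}
with $c_0$ as small as we wish. For $z=\lambda+\ii\eta$ define
\[
G=(M-z)^{-1},\qquad G_j=(M_j-z)^{-1},\qquad H(z)=1+\tr\Sigma G,\qquad F_j(z)=1+X_j'G_jX_j .
\]
The spectral theorem and the Sherman--Morrison identity $GX_j=G_jX_j/F_j$ give
\begin{equation}\label{eq:ward}
\Im H=\eta\|G\Sigma^{1/2}\|_{\mathrm F}^2,\qquad \Im F_j=\eta\|G_jX_j\|^2,\qquad \eta\|GX_j\|^2=\frac{\Im F_j}{|F_j|^2}.
\end{equation}
We work on the random set
\[
\mathcal D=\{\lambda+\ii\eta:\ \lambda_R\le\lambda\le\Lambda,\ 1\le\eta\le\Lambda\}.
\]
For $z\in\mathcal D$ and $\mu\ge0$ we have $(\mu+N)/|\mu-z|\le1+(|z|+N)/\eta\lesssim N/\eta$. So \eqref{eq:center} yields
\begin{equation}\label{eq:center3}
\theta_b'|G_j|\theta_b\lesssim\delta^2/\eta,\qquad \|G\theta_b\|^2\lesssim\delta^2/\eta^2,
\end{equation}
where $|G_j|=(G_j^*G_j)^{1/2}$.

\begin{lemma}\label{lem:local}
For each $j\in S$ there is an event $\Omega_j$, of probability at least $1-Ce^{-t}$, with the following property. On $\Omega_j\cap\mathcal E$ we have $\|\Pi_j\eps_j\|^2\lesssim t$, and for all $z\in\mathcal D$:
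\begin{enumerate}
\item[(i)] $|F_j-F_j^0|\lesssim t/\eta$;
\item[(ii)] $|F_j-H|\lesssim\sqrt{t\Im H/\eta}+t/\eta+e^{-t/2}(1+|H|)$;
\item[(iii)] $\Im H\lesssim\Im F_j+t/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on all observations other than $j$. Write $\eps=\eps_j$, $\theta=\theta_{g_j}$ and $B=B_j$. The bound on $\|\Pi_j\eps\|$ is \eqref{eq:proj}. Claim (i) follows from \eqref{eq:center3}, because
\[
|F_j-F_j^0|=|X_j'G_j\Pi_jX_j|\le2\|\Pi_j\eps\|^2/\eta+2\theta'|G_j|\theta .
\]

Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $M_j$ on the range of $Q_j$, with orthonormal eigenvectors $e_1,e_2,\dots$. (If $Q_j=0$, put $\mu_1=0$; the sums below are then empty.) Set $s_a=e_a'\Sigma e_a\in[0,1]$ and
\[
b(z)=\tr\Sigma B(z)=\sum_a\frac{s_a}{\mu_a-z},\qquad \tau(z)=\|B(z)\Sigma^{1/2}\|_{\mathrm F}^2=\sum_a\frac{s_a}{|\mu_a-z|^2}.
\]
Then $\Im b=\eta\tau$. The matrix $G-B$ has rank at most $R+1$ and norm at most $2/\eta$, so
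\begin{equation}\label{eq:Hb}
|H-1-b|\lesssim t/\eta .
\end{equation}
By \eqref{eq:weyl}, $\mathcal D$ is contained in $\{\Re z\ge\mu_1,\ |z-\mu_1|\ge1\}$. This larger set does not depend on $\eps$.

\smallskip\textbf{Claim (ii).} For an integer $l\ge0$ let $L=2^l$ and
\[
\mathcal A_l=\{z:\ \Re z\ge\mu_1,\ L\le|z-\mu_1|\le2L\}.
\]
Let $\mathcal A_l^+$ be the $L/2$-neighborhood of $\mathcal A_l$. On $\mathcal A_l^+$ we have $|\mu_a-z|\asymp\mu_1-\mu_a+L$. Hence $\|B(z)\|\lesssim1/L$ and $\tau(z)\asymp\tau_l:=\tau(\mu_1+L)$ there. The function
\[
Z(z)=\eps'B(z)\eps-b(z)+2\theta'B(z)\eps
\]
is analytic on $\mathcal A_l^+$. Apply Assumptions~\ref{as:sg} and~\ref{as:hw}(i) to its real and imaginary parts. For every $q\ge1$ and $z\in\mathcal A_l^+$, this gives
\begin{equation}\label{eq:moment}
(\E|Z(z)|^q)^{1/q}\lesssim\sqrt{q\tau_l}+\frac{q+\sqrt q\,\|Q_j\theta\|}{L}.
\end{equation}
By the mean value property on discs of radius $L/2$, $\sup_{\mathcal A_l}|Z|$ is at most a constant times the average of $|Z|$ over $\mathcal A_l^+$. By Minkowski's inequality, the supremum therefore also satisfies \eqref{eq:moment}.

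Take $q=t+l$. By Markov's inequality, the supremum exceeds $e$ times its $L^q$ norm with probability at most $e^{-t-l}$. These probabilities sum to at most $2e^{-t}$. Now $\log L\le t+e^{-t}L$, so $q\lesssim t+e^{-t}L$. Also $\|Q_j\theta\|^2\lesssim t$ on $\mathcal E$, and $\eta\le2L$ on $\mathcal A_l$. Thus, for all $l$ and all $z\in\mathcal D\cap\mathcal A_l$,
\[
|Z(z)|\lesssim\sqrt{t\tau(z)}+t/\eta+e^{-t/2}\bigl(1+L\tau(z)\bigr).
\]
The numbers $1/(\mu_a-z)$ lie in one closed quadrant, and $|\mu_a-z|\ge L$. Hence
\[
L\tau(z)\le\sum_a\frac{s_a}{|\mu_a-z|}\le\sqrt2\,|b(z)| .
\]
Finally, $F_j^0=1+b+Z+\theta'B\theta$ and $|\theta'B\theta|\lesssim\delta^2/\eta$. Combining these bounds with $\tau=\Im b/\eta$, \eqref{eq:Hb} and (i) proves (ii).

\smallskip\textbf{Claim (iii).} Let $V_l=\sum_{a\le l}s_a$ and $\widehat V_l=\sum_{a\le l}\ip{\eps}{e_a}^2$. Then $\widehat V_l=\xi_j'W\xi_j$ for a matrix $W$ with $\tr W=V_l$, $\|W\|\le1$ and $\|W\|_{\mathrm F}^2\le V_l$. So $\Pr\{\widehat V_l<V_l/2\}\le2e^{-c_1V_l}$ for a constant $c_1>0$.

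For each integer $d\ge0$, apply this bound at the first $l$, if there is one, with $V_l\ge2^dt/c_1$. The total failure probability is at most $Ce^{-t}$. Since $\widehat V_l$ is nondecreasing, we obtain
\[
V_l\le4\widehat V_l+t/c_1\qquad\text{for all }l.
\]
For $z\in\mathcal D$, the weights $|\mu_a-z|^{-2}$ are nonincreasing in $a$ and at most $\eta^{-2}$. Summation by parts gives
\[
\tau(z)\le4\|B\eps\|^2+\frac{t}{c_1\eta^2}\lesssim\|G_jX_j\|^2+\frac{\|Q_j\theta\|^2+t}{\eta^2}.
\]
Multiply by $\eta$ and use \eqref{eq:ward} and \eqref{eq:Hb}.
\end{proof}

Let $\Omega$ be the event that $\Omega_j$ holds for at least half of the $j\in S$. Markov's inequality, applied to the number of failures, gives $\Pr(\Omega^c)\le Ce^{-t}$. We do not take a union bound over $j$, and this is why no factor $\log n$ appears.

\begin{lemma}\label{lem:margin}
On $\Omega\cap\mathcal E$, we have $|H(z)|\ge c/\delta_*-Ct/\eta$ for all $z\in\mathcal D$.
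\end{lemma}

\begin{proof}
Let $K$ be a large constant.

\smallskip\textbf{Step 1: the case $\eta\Im H\ge Kt$.} By \eqref{eq:ward} and \eqref{eq:center3},
\[
\sum_{j\in S}\frac{\Im F_j}{|F_j|^2}=\eta\sum_{j\in S}\|GX_j\|^2
\le2\eta\|\Xi\|^2\|G\Sigma^{1/2}\|_{\mathrm F}^2+2n\eta\max_b\|G\theta_b\|^2\lesssim N\Im H .
\]
Suppose $\Omega_j$ holds. For $K$ large, Lemma~\ref{lem:local}(iii) gives $\Im F_j\ge c\Im H$, and Lemma~\ref{lem:local}(ii) gives $|F_j|\lesssim|H|+e^{-t/2}$. There are at least $m_*/2$ such $j$. Dividing by $\Im H>0$, we get
\[
m_*\lesssim N\bigl(|H|+e^{-t/2}\bigr)^2 .
\]
By \eqref{eq:tlarge}, $|H|\ge c/\delta_*$.

\smallskip\textbf{Step 2: the case $\eta\Im H<Kt$.} The function $\varphi(y)=y\Im H(\lambda+\ii y)$ is continuous and nondecreasing, and $|\partial_yH(\lambda+\ii y)|\le\varphi(y)/y^2$. If $\varphi(\eta_1)=Kt$ for some $\eta_1\in(\eta,\Lambda]$, then Step~1 applies at $\lambda+\ii\eta_1$. The claim follows from
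\[
|H(\lambda+\ii\eta)-H(\lambda+\ii\eta_1)|\le\int_\eta^{\eta_1}\frac{Kt}{y^2}\,dy\le\frac{Kt}{\eta}.
\]
Otherwise $\varphi(\Lambda)<Kt$. Since $\varphi(\Lambda)\ge\frac12\tr\Sigma(I-\Psi)$ and $\rank(\Psi)\le R$, we get $\tr\Sigma\le2Kt+R$. Then $|H|\ge1-\tr\Sigma/\eta\ge1-Ct/\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extra}}

Work on the intersection of $\mathcal E$, $\Omega$, $\Omega_i$ and the event in Theorem~\ref{thm:spiked}. If $\lambda_R>\Lambda$, then $\Pi=\Psi$ and we are done. Assume $\lambda_R\le\Lambda$.

\smallskip\textbf{Step 1: choice of scale.} By Lemma~\ref{lem:local}(ii), the arithmetic--geometric mean inequality and \eqref{eq:tlarge},
\[
|F_i|\ge|H|/2-Ct/\eta-Ce^{-t/2}\qquad\text{on }\mathcal D.
\]
Now use Lemma~\ref{lem:margin}, \eqref{eq:tlarge} and Lemma~\ref{lem:local}(i). They show that both $|F_i|$ and $|F_i^0|$ are at least $2\gamma-C_1t/\eta$ on $\mathcal D$, where $\gamma=c/\delta_*\le1$ and $C_1\ge1$ is a constant. Fix $\eta=C_1t/\gamma\ge1$.

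If $\eta>\Lambda$, then $\|\Pi\eps_i\|^2\le\|E\|^2\le\eta\lesssim\delta_*t$, which proves the theorem. Otherwise
\begin{equation}\label{eq:Flower}
|F_i(\lambda+\ii\eta)|\ge\gamma,\qquad|F_i^0(\lambda+\ii\eta)|\ge\gamma\qquad\text{for all }\lambda\in[\lambda_R,\Lambda].
\end{equation}

\smallskip\textbf{Step 2: short intervals.} For $\lambda\in[\lambda_R,\Lambda]$, \eqref{eq:ward} and \eqref{eq:Flower} give
\begin{equation}\label{eq:window}
\sum_{|\lambda_l-\lambda|\le\eta}\ip{X_i}{u_l}^2\le2\eta^2\|GX_i\|^2\le\frac{2\eta}{|F_i|}\lesssim\delta_*^2t .
\end{equation}

\smallskip\textbf{Step 3: only one short interval is exceptional.} By \eqref{eq:weyl}, $F_i^0$ is real and nondecreasing on $(\lambda_R,\infty)$, with derivative $\|B_i(\lambda)X_i\|^2$. Expanding in the eigenvectors of $M_i$ shows that
\[
|F_i^0(\lambda+\ii\eta)-F_i^0(\lambda)|\le\eta\|B_i(\lambda)X_i\|^2 .
\]
By monotonicity, the set $J=\{\lambda\in(\lambda_R,\Lambda]:|F_i^0(\lambda)|<\gamma/2\}$ is an interval, possibly empty. By \eqref{eq:Flower}, the derivative is at least $\gamma/(2\eta)$ on $J$. But $F_i^0$ varies by at most $\gamma$ over $J$. Hence $J$ has length at most $2\eta$. Two applications of \eqref{eq:window} now cover all eigenvalues in $J\cup\{\lambda_R\}$.

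\smallskip\textbf{Step 4: the other eigenvalues.} By \eqref{eq:eigvec}, \eqref{eq:split} and \eqref{eq:center2},
\[
\sum_{\lambda_l\in(\lambda_R,\Lambda]\setminus J}\ip{X_i}{u_l}^2\le\frac4{\gamma^2}\|(I-\Psi)\Pi_iX_i\|^2\lesssim\frac{t+\delta^2}{\gamma^2}\lesssim\delta_*^2t .
\]
Steps 3 and 4 give $\|(\Pi-\Psi)X_i\|\lesssim\delta_*\sqrt t$. Therefore
\[
\|\Pi\eps_i\|\le\|\Psi\eps_i\|+\|(\Pi-\Psi)X_i\|+\|(I-\Psi)\theta_{g_i}\|\lesssim\delta_*\sqrt t ,
\]
which completes the proof. \qed

\section{Proofs for Section~\ref{sec:app}}

\subsection{Reduction to the projected noise}

The first lemma is standard; versions of it appear in \citet{LZZ} and \citet{ZZ}.

\begin{lemma}\label{lem:kmeans}
Suppose $\Delta\ge C\sqrt R\,\delta$. On $\mathcal E$ we have $n\ell\lesssim RN/\Delta^2$. Moreover, each $\widehat c_a$ lies in the range of $\Pi$ and satisfies $\|\widehat c_a-\theta_a\|\lesssim\sqrt R\,\delta$.
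\end{lemma}

\begin{proof}
The matrix $\Pi X-P$ has rank at most $2R$, and norm at most $2\|E\|$ by \eqref{eq:weyl}. The true labels and centers are feasible in \eqref{eq:kmeans}. Hence
\[
\sum_i\|\widehat c_{\widehat g_i}-\theta_{g_i}\|^2\le4\|\Pi X-P\|_{\mathrm F}^2\le32R\|E\|^2 .
\]
Call $i$ bad if its term is at least $\Delta^2/4$, and good otherwise. There are at most $128R\|E\|^2/\Delta^2<m/2$ bad points.

Good points from different clusters receive different labels, and every cluster contains more than $m/2$ good points. As there are only $k$ labels, some permutation makes $\widehat g_i=g_i$ for all good $i$. Any other permutation makes more than $m/2$ errors, so this is the one that defines $\ell$. The display then gives $(m/2)\|\widehat c_a-\theta_a\|^2\le32R\|E\|^2$. Finally, $\widehat c_a$ is the average of $\Pi X_i$ over a nonempty estimated cluster.
\end{proof}

Fix $i$ with $g_i=a$. For $b\ne a$ let $d_b=\theta_b-\theta_a$ and
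\[
\Gamma_b=\|d_b\|^2-2\ip{\eps_i}{d_b},\qquad \widehat\Gamma_b=\|\Pi X_i-\widehat c_b\|^2-\|\Pi X_i-\widehat c_a\|^2 .
\]
A minimizer of \eqref{eq:kmeans} assigns each point to a nearest center. Therefore
\begin{equation}\label{eq:nearest}
\min_{b\ne a}\widehat\Gamma_b<0\ \Longrightarrow\ \widehat g_i\ne g_i\ \Longrightarrow\ \min_{b\ne a}\widehat\Gamma_b\le0 .
\end{equation}

\begin{lemma}\label{lem:reduce}
Suppose $\Delta\ge C\sqrt R\,\delta$. On $\mathcal E$ and the event in Theorem~\ref{thm:spiked}, for all $b\ne a$,
\[
|\widehat\Gamma_b-\Gamma_b|\lesssim\sqrt R\,\delta\bigl(\|d_b\|+\sqrt t+\|\Pi\eps_i\|\bigr).
\]
\end{lemma}

\begin{proof}
The estimated centers lie in the range of $\Pi$, so $\Pi X_i$ may be replaced by $X_i$ in $\widehat\Gamma_b$. Thus
\[
\widehat\Gamma_b=\|\theta_a-\widehat c_b\|^2-\|\theta_a-\widehat c_a\|^2-2\ip{\eps_i}{\widehat c_b-\widehat c_a}.
\]
By Lemma~\ref{lem:kmeans}, the first two terms together equal $\|d_b\|^2+O(\sqrt R\,\delta\|d_b\|)$. For every label $h$, the vector $\widehat c_h-\Psi\theta_h$ lies in the range of $\Pi$. Its norm is $O(\sqrt R\,\delta)$ by Lemma~\ref{lem:kmeans} and \eqref{eq:center2}. Hence
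\[
|\ip{\eps_i}{\widehat c_h-\theta_h}|\le|\ip{\Pi\eps_i}{\widehat c_h-\Psi\theta_h}|+|\ip{\eps_i}{(I-\Psi)\theta_h}|\lesssim\sqrt R\,\delta\|\Pi\eps_i\|+\delta\sqrt t .
\]
Apply this with $h=a$ and $h=b$.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Take $t=x\Delta^2$, which is at least $R+\delta^2+\delta_*^2$ when $\psi\ge2$. By Theorems~\ref{thm:spiked} and~\ref{thm:extra} and Lemma~\ref{lem:reduce}, with probability at least $1-r$,
\[
|\widehat\Gamma_b-\Gamma_b|<C\sqrt{xR}\,\delta\delta_*\|d_b\|\le\rho\|d_b\|^2\qquad\text{for all }b\ne a .
\]
Both inequalities now follow from \eqref{eq:nearest}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Take $x=1$, so that $\rho\le1$ for $\psi\ge C$. Assumption~\ref{as:sg} gives $\pi_i(1-\rho)\le k\exp\{-(1-\rho)^2\Delta^2/8\}$. Averaging over $i$,
\[
\E\,\ell\le(k+C)\exp\{-(1-2\rho)\Delta^2/8\}+Ce^{-N}.
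\]
The prefactor is absorbed in the exponent, because $\log(k+C)\lesssim\delta^2\le\Delta^2/\psi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subg}(i)]
Take $t=\Delta^2$. Suppose that $\mathcal E$ and the event in Theorem~\ref{thm:spiked} hold, and that $i$ is misclustered. By Lemma~\ref{lem:reduce}, either $\Gamma_b\le\|d_b\|^2/2$ for some $b$, or $\|\Pi\eps_i\|\ge c\Delta^2/(\sqrt R\,\delta)$.

The first alternative has probability at most $ke^{-\Delta^2/32}$. Since $\sum_i\|\Pi\eps_i\|^2\le R\|E\|^2$, on $\mathcal E$ the second holds for at most $CR^2\delta^2N/\Delta^4$ indices. Hence
\[
\E\,\ell\lesssim ke^{-\Delta^2/32}+\frac{R^2\delta^2N}{n\Delta^4}+e^{-N}.
\]
The first term is bounded by a multiple of the second, because $k\le\delta^2$.
\end{proof}

\subsection{Proofs of the lower bounds}

Both examples use the same design. The first $n/2$ observations form cluster~1. Define orthonormal vectors in $\R^n$, constant on each cluster, by
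\[
f_1=\sqrt{2/(5n)}\,(2,\dots,2,-1,\dots,-1)',\qquad f_2=\sqrt{2/(5n)}\,(1,\dots,1,2,\dots,2)' .
\]
The first two rows of $P$ are $\sqrt{\alpha_1}f_1'$ and $\sqrt{\alpha_2}f_2'$, and the other rows vanish. The noise is supported on the last $p_0=p-2\ge n$ coordinates. Then
\[
X'X=\alpha_1f_1f_1'+A,\qquad A=\alpha_2f_2f_2'+E'E,\qquad \Delta^2=\frac{2(9\alpha_1+\alpha_2)}{5n}.
\]
In each example we choose $\alpha_2\le p_0$, and $\alpha_1$ is then determined by $\Delta$. The ratio $n\Delta^2/p_0$ will exceed a large constant. On $\mathcal E$ it follows that $\alpha_1\asymp n\Delta^2$, that $\|A\|\le\alpha_1/40$, and that Lemma~\ref{lem:kmeans} applies. Let $v_1,v_2$ be the right singular vectors of $X$ paired with $u_1,u_2$.

\smallskip\textbf{Step 1: the strong direction decouples.} Let $O=I-f_1f_1'$ and $\chi=\|OAf_1\|$. We have $\lambda_1\ge\alpha_1$ and $(\lambda_1-OAO)Ov_1=\ip{f_1}{v_1}OAf_1$. Hence
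\begin{equation}\label{eq:v1}
|\ip{v_2}{f_1}|\le\|Ov_1\|\le\frac{4\chi}{3\alpha_1}\le\frac1{20}.
\end{equation}
Let $v\perp f_1$ be a unit vector. The compression of $X'X$ to the span of $f_1$ and $v$ has smaller eigenvalue at least $v'Av-4\chi^2/(3\alpha_1)$. By interlacing, so is $\lambda_2$. Since $v_2'Av_2=\lambda_2-\alpha_1\ip{v_2}{f_1}^2$, we obtain
\begin{equation}\label{eq:v2}
\lambda_2\ge v_2'Av_2\ge v'Av-4\chi^2/\alpha_1\qquad\text{for every unit }v\perp f_1 .
\end{equation}

\smallskip\textbf{Step 2: a criterion for misclustering.} Suppose that $\mathcal E$ holds, $\lambda_2\ge p_0/2$ and $\ip{v_2}{f_2}\ge1/2$. We claim that, for an absolute constant $C_2$, a point $i$ of cluster~1 is misclustered whenever
\begin{equation}\label{eq:crit}
\sqrt n\,v_2(i)\ \ge\ C_2\,\frac{n\Delta^2}{p_0}\bigl(1+\sqrt n\,|v_1(i)|\bigr).
\end{equation}
Let $w_a$ and $\widehat w_a$ be the uniform probability vectors on the true and the estimated cluster $a$. Then $w_2-w_1=\sqrt{2/(5n)}\,(f_2-3f_1)$, so \eqref{eq:v1} gives $\ip{v_2}{w_2-w_1}\ge0.2/\sqrt n$. Also $\|\widehat w_a-w_a\|\lesssim\sqrt{\ell/n}$, and $\ell\lesssim p_0/(n\Delta^2)$ is small by Lemma~\ref{lem:kmeans}. Thus $\ip{v_2}{\widehat w_2-\widehat w_1}\ge0.1/\sqrt n$.

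In the basis $u_1,u_2$, the point $\Pi X_i$ has coordinates $\sqrt{\lambda_l}\,v_l(i)$, and $\widehat c_a$ has coordinates $\sqrt{\lambda_l}\ip{v_l}{\widehat w_a}$. We have $\|\widehat c_a\|\lesssim\Delta$ and $\lambda_1\lesssim n\Delta^2$. So, when $v_2(i)\ge0$,
\[
\|\Pi X_i-\widehat c_1\|^2-\|\Pi X_i-\widehat c_2\|^2\ \ge\ \frac{0.2\,\lambda_2v_2(i)}{\sqrt n}-C\Delta^2\bigl(1+\sqrt n\,|v_1(i)|\bigr).
\]
This is positive under \eqref{eq:crit}, which proves the claim.

\begin{proof}[Proof of Theorem~\ref{thm:subg}(ii)]
Let $K$ be a large integer constant. Put $p_0=Kn$, $\alpha_2=p_0$ and $q=\Delta^{-4}$. The constant in the condition $\Delta\ge C$ is chosen after $K$. With probability $1-q$ let $\eps_i=0$. Otherwise let its last $p_0$ coordinates be independent random signs. Assumption~\ref{as:sg} holds with $\sigma=1$.

Let $T=\{i:\eps_i\ne0\}$, let $T_1$ be its intersection with cluster~1, and let $I_T$ be the coordinate projection on $T$. Write $E'E=p_0I_T+W$. We have $qn\ge6^4$. By Chebyshev's inequality and the sample covariance bound of \citet[Theorem~4.6.1]{Vershynin}, with probability at least $1/2$ the event $\mathcal E$ holds together with
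\[
|T_1|\ge qn/4,\qquad|T|\le2qn,\qquad\|W\|\lesssim\sqrt{p_0qn}=p_0\sqrt{q/K}.
\]
Work on this event. Then $\omega:=\|I_Tf_2\|\asymp\sqrt q$ and $\|I_Tf_1\|\lesssim\sqrt q$. Consequently $\chi\lesssim p_0\sqrt q$ and $\chi^2/\alpha_1\lesssim p_0q$.

We have $A=p_0(f_2f_2'+I_T)+W$. The matrix $f_2f_2'+I_T$ has largest eigenvalue $1+\omega$, with unit eigenvector
\[
v_*=\frac{f_2+I_Tf_2/\omega}{\sqrt{2+2\omega}},
\]
and its other eigenvalues lie in $[0,1]$. Note that $|\ip{v_*}{f_1}|\lesssim\sqrt q$. Taking $v=Ov_*/\|Ov_*\|$ in \eqref{eq:v2} gives
\[
p_0\bigl(1+\omega\ip{v_2}{v_*}^2\bigr)+\|W\|\ \ge\ v_2'Av_2\ \ge\ p_0(1+\omega)-Cp_0q-\|W\| .
\]
So $\lambda_2\ge p_0/2$ and, after a choice of sign, $\|v_2-v_*\|^2\lesssim K^{-1/2}+\sqrt q$. This can be made as small as we wish. Since $\ip{v_*}{f_2}\ge0.7$, Step~2 applies.

For $i\in T_1$ we have $v_*(i)\ge2c/\sqrt{qn}$, with $c$ absolute. By Markov's inequality, at least three quarters of the $i\in T_1$ satisfy $\sqrt n\,v_2(i)\ge c/\sqrt q=c\Delta^2$. By \eqref{eq:v1}, $\|I_Tv_1\|\lesssim\sqrt q$. So at least three quarters of the $i\in T_1$ satisfy $\sqrt n\,|v_1(i)|\le C$, with $C$ not depending on $K$.

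For points with both properties, the right side of \eqref{eq:crit} is at most $C_2(1+C)\Delta^2/K$, which is below $c\Delta^2$ for $K$ large. Hence at least half of $T_1$ is misclustered, and $\ell\ge q/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let the last $p_0$ coordinates of the noise be standard Gaussian. Put $\alpha_2=K\sqrt{p_0n}$ for a large constant $K$, and $y=n\Delta^2/p_0$. The constants in the theorem are chosen after $K$; in particular $\alpha_2\le p_0$. Write $E'E=p_0I+W$ and $Y=I-f_1f_1'-f_2f_2'$.

We have $YWf_2=(EY)'Ef_2$, where $EY$ and $Ef_2$ are independent and Gaussian. The hypotheses force $n$ to be large. Hence the event
\[
\mathcal G=\mathcal E\cap\bigl\{\|W\|\le C\sqrt{p_0n},\ \ \|YWf_2\|\ge\sqrt{p_0n}/2\bigr\},
\]
with $C$ not depending on $K$, has probability at least $1/2$.

On $\mathcal G$ we have $\chi\le\|W\|$. Taking $v=f_2$ in \eqref{eq:v2} gives
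\[
p_0+\alpha_2\ip{v_2}{f_2}^2+\|W\|\ \ge\ v_2'Av_2\ \ge\ p_0+\alpha_2-2\|W\| .
\]
So $\lambda_2\ge p_0$ and, with the sign chosen so that $\ip{v_2}{f_2}>0$, we have $\|v_2-f_2\|^2\lesssim1/K$. Thus Step~2 applies. Next, $(\lambda_2-p_0)Yv_2=YWv_2$, and $\lambda_2\le\|A\|\le p_0+2\alpha_2$. For $K$ large,
\[
\|Yv_2\|\ge\frac{\|YWf_2\|-\|W\|\|v_2-f_2\|}{2\alpha_2}\ge\frac1{8K}.
\]
By \eqref{eq:v1}, we also have $\|Yv_1\|\lesssim\sqrt{p_0n}/\alpha_1\lesssim y^{-1}\sqrt{n/p_0}$.

Multiplying $X$ on the right by an orthogonal matrix that fixes $f_1$ and $f_2$ preserves its law and the event $\mathcal G$. Fix the sign of $v_1$ by $\ip{v_1}{f_1}>0$. Then, conditionally on $\mathcal G$ and $\|Yv_l\|$, the vector $Yv_l$ is uniform on a sphere in the range of $Y$. Recall that a uniform unit vector $U$ in dimension $d$ satisfies
\[
\Pr\{\sqrt d\,|U_1|>s\}\le2e^{-s^2/2}\quad(s>0),\qquad \Pr\{\sqrt d\,U_1\ge s\}\ge e^{-Cs^2}\quad(1\le s\le\sqrt d/2).
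\]
Since $C\le y\le c\sqrt n$, each $i$ in cluster~1 satisfies
\[
\Pr\{\sqrt n\,(Yv_2)(i)\ge4C_2y\mid\mathcal G\}\ge e^{-Cy^2},\qquad
\Pr\{\sqrt n\,|(Yv_1)(i)|>1\mid\mathcal G\}\le2e^{-cy^2p_0/n}.
\]
For $p_0/n$ large, the second bound is at most half of the first. On cluster~1, the entries of $(I-Y)v_2$ are positive, and those of $(I-Y)v_1$ are at most $2/\sqrt n$ in absolute value. So \eqref{eq:crit} holds with conditional probability at least $e^{-Cy^2}/2$. Averaging over $i$ gives $\E\,\ell\ge e^{-Cy^2}/8$, which is the claim after enlarging $C$.
\end{proof}

\end{document}
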